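\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introquest}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\crs}{cr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathbf i}

\title{Uniqueness of kernels on non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph embedded in a closed surface assigns to each homotopy class of closed curves a minimal number of intersections. It is a kernel if every proper minor lowers one of these numbers. Schrijver proved in 1992 that on an orientable surface the numbers determine a cellular kernel up to isotopy, duality and $\Delta Y$-exchanges. We prove that the same holds on every non-orientable surface. The main step is to show that homotopic taut systems of orientably primitive curves are related by triangle moves. As an application we classify the minor-minimal graphs of face-width $k$ on the Klein bottle: for every $k$ they form exactly $k+1$ classes.
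\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is how much of a graph on a surface can be recovered from the way it meets closed curves. Throughout, $S$ is a closed connected surface other than the sphere. Graphs are finite and embedded in $S$, and they may have loops and multiple edges. A graph is \emph{cellular} if its faces are open discs.

For a graph $G$ and a closed curve $d$, let $\mu_G(d)$ be the least number of times that a curve freely homotopic to $d$ meets $G$, where passing through a vertex counts once. We call $\mu_G$ the \emph{spectrum} of $G$. It cannot increase when we pass to a \emph{minor}, that is, when we delete edges or isolated vertices or contract edges that are not loops. Following Schrijver~\cite{Sch92}, we say that $G$ is a \emph{kernel} if $\mu_H\neq\mu_G$ for every proper minor $H$ of $G$.

Three operations on cellular graphs preserve the spectrum: isotopy, passing to the dual graph, and the \emph{$\Delta Y$-exchange}. The last one deletes the three distinct edges bounding a triangular face and joins a new vertex to the corners of that face, or does the reverse. Two graphs are \emph{$\Delta Y$-equivalent} if they are related by a sequence of these three operations.

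\begin{introquest}\label{q:kernels}
Are any two cellular kernels with the same spectrum $\Delta Y$-equivalent?
\end{introquest}

This is a discrete form of marked length spectrum rigidity. Schrijver~\cite{Sch92} answered it positively for orientable surfaces and left the non-orientable case open. As far as we know, the only non-orientable surface for which the answer was known is the projective plane~\cite{Ran97}. We settle all the remaining cases.

\begin{introthm}[Theorem~\ref{thm:kernels}]\label{thm:A}
On every closed non-orientable surface, two cellular kernels have the same spectrum if and only if they are $\Delta Y$-equivalent.
\end{introthm}

Theorem~\ref{thm:kernels} also lists the equivalence classes in terms of homotopy classes of curves.

One cannot simply apply Schrijver's theorem in the orientation cover. The lift of a kernel need not be a kernel, and two-sided curves do not see the whole spectrum. The cause is already visible in a M\"obius band with core $\gamma$. The three systems of curves
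\[
\{\gamma,\gamma,\gamma\},\qquad \{\gamma^3\},\qquad \{\gamma,\gamma^2\}
\]
have the same intersection number with every two-sided curve. Yet they need $3$, $1$ and $0$ crossings respectively, and each can occur in the medial graph of a kernel. In particular, proper powers of curves, which never arise from kernels on orientable surfaces, cannot be avoided here.

A curve is \emph{orientably primitive} if it is not homotopic to a proper power of a two-sided curve. This excludes contractible curves, but it allows the square and all the odd powers of a primitive one-sided curve. A system of curves is \emph{taut} if no homotopy reduces its number of crossings. Theorem~\ref{thm:A} rests on the following result.

\begin{introthm}[Theorem~\ref{thm:triangle}]\label{thm:B}
On any closed surface, two homotopic taut systems of orientably primitive curves are related by isotopies and triangle moves.
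\end{introthm}

Here the components of a system are unordered and unoriented, and any number of them may be homotopic to each other. The hypothesis on powers cannot be dropped; see Remark~\ref{rem:sharp}. To prove Theorem~\ref{thm:B}, we first move a taut system by triangle moves into thin bands around closed geodesics. Inside each M\"obius band we then let the strands evolve by the heat equation. Tautness prevents them from ever becoming tangent, and in the limit only one Fourier coefficient of each strand matters.

The least value of $\mu_G$ on non-contractible curves is the \emph{face-width} of $G$. Call a cellular graph \emph{$k$-minimal} if it has face-width at least $k$ and none of its proper minors does. Such graphs are kernels.

\begin{introquest}\label{q:minimal}
What are the $k$-minimal graphs on a given surface, up to $\Delta Y$-equivalence?
\end{introquest}

Randby~\cite{Ran97} showed that the projective plane has a single class for each $k$. Schrijver~\cite{Sch94} classified them on the torus, where there are about $k^3/6$ classes up to homeomorphism. We answer Question~\ref{q:minimal} for the remaining surface of non-negative Euler characteristic.

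\begin{introthm}[Theorem~\ref{thm:klein}]\label{thm:C}
For every $k\geq1$, the $k$-minimal graphs on the Klein bottle form exactly $k+1$ classes under $\Delta Y$-equivalence, and no homeomorphism takes one class to another. The classes are indexed by $\ell\in\{0,\dots,k\}$, and the graphs in class $\ell$ have $2k^2+(k-1)\ell$ edges.
\end{introthm}

\subsection{Related works}

The translation between kernels and systems of curves is due to Schrijver~\cite{Sch91,Sch92}. His proof of uniqueness has three parts: the curves of a kernel are taut and primitive, the spectrum determines their homotopy classes, and the homotopy classes determine the curves up to triangle moves. De Graaf and Schrijver extended the first two parts to non-orientable surfaces~\cite{dGS95,dGS97b}, using orientably primitive curves. Those results appear below as Propositions~\ref{prop:rigid} and~\ref{prop:tight}, with short proofs. Theorem~\ref{thm:B} supplies the third part. We also rely on their theorem that curves can be made taut without ever adding crossings~\cite{dGS97a}.

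For the projective plane, Theorem~\ref{thm:B} is Ringel's theorem on pseudolines~\cite{Rin56,Rin57}. For orientable surfaces it is contained in~\cite{Sch92}; see also Hass and Scott~\cite{HS94} and Paterson~\cite{Pat02}. The idea of shortening curves one disc at a time comes from~\cite{HS94,dGS97a}. Our Proposition~\ref{prop:patterns} on M\"obius bands can be translated into a statement about minimal length elements in twisted conjugacy classes of symmetric groups. In that form it belongs to the theory of Geck, Kim and Pfeiffer~\cite{GKP00} and of He and Nie~\cite{HN12}, who also use a linear flow. We give a direct proof by Sturm theory, in the spirit of Angenent~\cite{Ang05}.

Kernels have recently been studied algorithmically by Delecroix, Fontaine and Lazarus~\cite{DFL25} on orientable surfaces. Delecroix, Fontaine and de Mesmay~\cite{DFM26} used the same circle of ideas to bound the size of $k$-irreducible triangulations of orientable surfaces and of the projective plane. The case $k=2$ of Theorem~\ref{thm:C} is closely related to Nakamoto's list of irreducible quadrangulations of the Klein bottle~\cite{Nak95}.

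\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and describes how smoothings interact with triangle moves and with minors. Theorem~\ref{thm:B} is proved in Section~\ref{sec:triangle}, Theorem~\ref{thm:A} in Section~\ref{sec:kernels}, and Theorem~\ref{thm:C} in Section~\ref{sec:klein}. Section~\ref{sec:further} collects some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Systems of curves and triangle moves}

Curves are closed and homotopies are free. A curve is \emph{essential} if it is not contractible. It is \emph{two-sided} or \emph{one-sided} according to whether it preserves or reverses orientation.

A \emph{system} is a finite unordered collection of unoriented immersed curves in general position. We write $\crs(C)$ for the number of crossings of a system $C$. Two systems are \emph{homotopic} if their components can be matched so that corresponding ones are homotopic. The least number of crossings between a curve homotopic to $c$ and a curve homotopic to $d$ is denoted $i(c,d)$, and we extend $i$ additively to systems.

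A \emph{triangle move} takes place in a disc that meets the system in three embedded arcs, any two of which cross once. It pushes one arc over the crossing of the other two. Two systems are \emph{equivalent} if they are related by ambient isotopies and triangle moves. A \emph{family of pseudochords} in a closed disc is a family of properly embedded arcs in general position, any two of which cross at most once.

We use the following two theorems.

\begin{theorem}[Ringel~\cite{Rin56}; see also~\cite{dGS97a}]\label{thm:ringel}
Two families of pseudochords that join the same pairs of boundary points are related by triangle moves and isotopies fixing the boundary.
\end{theorem}

\begin{theorem}[de Graaf and Schrijver~\cite{dGS97a}]\label{thm:monotone}
Every system on $S$ can be transformed, by isotopies, triangle moves and Reidemeister moves that remove a monogon face or a bigon face, into a system in which each component has the least number of self-crossings in its homotopy class and any two components $c,d$ cross $i(c,d)$ times.
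\end{theorem}

In particular, a system is taut if and only if it has the property in the conclusion of Theorem~\ref{thm:monotone}.

\begin{remark}\label{rem:disc}
Let $C$ be taut with essential components, and let $D$ be an embedded closed disc whose boundary is in general position with respect to $C$. Then $C\cap D$ is a family of pseudochords. Otherwise, identifying $D$ with a round disc and replacing each arc by a chord would reduce $\crs(C)$.
\end{remark}

It is convenient to allow multiple points. A \emph{transverse system} is a finite collection of immersed curves in which any two branches through the same point are transverse. Its crossings are counted as pairs of branches. Apply Theorem~\ref{thm:ringel} in a small disc around each multiple point: all systems sufficiently $C^1$-close to a given transverse system are equivalent. So a transverse system has a well-defined equivalence class, and this class is locally constant. This proves:

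\begin{lemma}\label{lem:path}
The two ends of a $C^1$-continuous path of transverse systems are equivalent.\qed
\end{lemma}

\subsection{Smoothings}

A \emph{smoothing} of $C$ is a system obtained by replacing the two arcs near one crossing by two disjoint arcs with the same four endpoints. There are two smoothings at each crossing. If the components are oriented, exactly one of them respects the orientations, and we call it the \emph{oriented} smoothing.

Let $\nu_C(d)$ be the least number of crossings between $C$ and a curve in general position that is homotopic to $d$. Here $C$ is held fixed, so $\nu_C(d)\geq i(C,d)$. If $E$ is a smoothing of $C$ then $\nu_E\leq\nu_C$.

The next lemma goes back to~\cite{Sch92,dGS97b}. Its third part compares smoothings on the two sides of a triangle move. Arenas and Neumann-Coto~\cite[Lemma~2.2]{ANC24} make the same local comparison at the level of homotopy classes.

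\begin{lemma}\label{lem:nu}
Let $C$ and $C'$ be equivalent systems.
\begin{enumerate}
\item $\nu_C=\nu_{C'}$.
\item If a Reidemeister move removes a monogon face or a bigon face of $C$, then $C$ has a smoothing $E$ with $\nu_E=\nu_C$.
\item For every smoothing $E$ of $C$ there is a smoothing $E'$ of $C'$ with $\nu_{E'}\geq\nu_E$.
\item If $C$ is taut then $\nu_C=i(C,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that two systems $A$ and $B$ agree outside a disc $D$, and that $B\cap D$ consists of $n$ arcs, each joining two opposite points among the $2n$ points of $B\cap\partial D$. We claim that $\nu_A\leq\nu_B$. Take a path in $D$ with ends on $\partial D$. The shorter way round $\partial D$ between its ends passes $j\leq n$ of the $2n$ points, and the path crosses all $j$ arcs of $B$ that end there. So pushing the path to $\partial D$ gives a path that crosses $A$ at most as often as the original crosses $B$. This proves the claim.

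The claim applies to both sides of a triangle move, which gives (1). A monogon can be smoothed to a single embedded arc, and a bigon can be smoothed to two arcs that cross once. This gives (2).

For (3) we may assume that $C$ and $C'$ differ by one triangle move in a disc $D$. If the smoothed crossing lies outside $D$, smooth the same crossing of $C'$ and use (1). Otherwise number the endpoints $1,\dots,6$ around $\partial D$, so that the arcs are $14,25,36$ and the smoothed crossing is that of $14$ and $25$. There are two cases.

If $E$ has arcs $15,24,36$, then $15$ and $24$ are disjoint and each crosses $36$ once. The corresponding smoothing of $C'$ has the same description, so it is isotopic to $E$.

If $E$ has arcs $12,45,36$, then one of $12$ and $45$ forms a bigon with $36$ and the other has no crossings. By symmetry we may assume that the first is $12$. Smoothing the bigon as in (2) gives a system $F$ with arcs $13,26,45$, with one crossing in $D$, and with $\nu_F=\nu_E$. Let $E'$ be the smoothing of $C'$ with arcs $13,46,25$. Smoothing the crossing of $46$ and $25$ in $E'$ produces $F$, so $\nu_{E'}\geq\nu_F=\nu_E$.

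For (4), apply Theorem~\ref{thm:monotone} to $C\cup\{d\}$. As $C$ is taut, each move changes $C$ by an isotopy or a triangle move. We end with a system equivalent to $C$ that is crossed $i(C,d)$ times by a curve homotopic to $d$. Now use (1).
\end{proof}

A \emph{trivial circle} of a system is a contractible component that has no crossings. Deleting a trivial circle does not change $\nu$, since a curve can be pushed out of the disc that the circle bounds.

\begin{definition}
A system $C$ is \emph{tight} if it has no trivial circles and $\nu_E\neq\nu_C$ for every smoothing $E$ of $C$.
\end{definition}

By Lemma~\ref{lem:nu}, a system equivalent to a tight system is tight.

\subsection{Medial systems}\label{subsec:medial}

The \emph{medial system} $M(G)$ of a graph $G$ is obtained by surrounding each vertex with a disc that reaches to the midpoints of the incident edges. The boundaries of these discs form a system with one crossing for each edge of $G$. Colour the discs black and the other faces of $M(G)$ white. A curve realising $\mu_G$ may be chosen to meet $G$ only at vertices, and each visit to a black face costs two crossings. Hence
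\[
\nu_{M(G)}=2\mu_G .
\]

A system is \emph{filling} if its faces are discs. It is \emph{even} if every curve crosses it an even number of times, or equivalently if its faces can be coloured black and white so that adjacent faces have different colours. Up to isotopy, an even filling system is the medial system of one cellular graph for each of its two colourings, and these graphs are dual to each other. A triangle move on $M(G)$ is the same as a $\Delta Y$-exchange on $G$. So two cellular graphs are $\Delta Y$-equivalent if and only if their medial systems are equivalent.

\begin{lemma}\label{lem:minors}
Let $G$ be a cellular graph.
\begin{enumerate}
\item For every proper minor $H$ of $G$ there is a smoothing $E$ of $M(G)$ with $\nu_E\geq2\mu_H$.
\item For every smoothing $E$ of $M(G)$ such that $\nu_E$ is positive on essential curves, there is a proper minor $H$ of $G$ with $2\mu_H\geq\nu_E$.
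\end{enumerate}
In particular, $G$ is a kernel if and only if $M(G)$ is tight.
\end{lemma}

\begin{proof}
One smoothing at the crossing on an edge $e$ is $M(G\setminus e)$. If $e$ is not a loop, the other is $M(G/e)$. Every proper minor of $G$ is a minor of one of these graphs, which proves (1).

For (2), it remains to consider the second smoothing $E$ at a loop $e$. The curve $e$ is disjoint from $E$, so it is contractible and bounds a disc. A curve that enters this disc can be rerouted along the outside of $e$ without meeting $G\setminus e$ more often. Thus $\mu_{G\setminus e}=\mu_G$, and we take $H=G\setminus e$.

The last assertion follows because $\mu_G$ is positive on essential curves and $M(G)$ has no trivial circles.
\end{proof}

\section{Straightening taut systems and connecting them}\label{sec:triangle}

The aim of this section is to prove Theorem~\ref{thm:B}. Until its proof we assume that $\chi(S)\leq0$, and we fix a flat or hyperbolic metric on $S$.

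\subsection{Cables}

A closed geodesic is \emph{prime} if it is not a multiple cover of another geodesic. A finite set of distinct prime geodesics is a transverse system.

After rescaling the parameter, the normal bundle of a prime geodesic $\gamma$ is
\[
N_\gamma=\R^2/\bigl((t,y)\sim(t+1,\sigma y)\bigr),
\]
where $\sigma=1$ if $\gamma$ is two-sided and $\sigma=-1$ if it is one-sided. A \emph{pattern} on $\gamma$ is a transverse system in $N_\gamma$ that is transverse to the fibres. It lifts to the graphs of finitely many smooth functions $y_1,\dots,y_n\colon\R\to\R$, which we call its \emph{strands}. The difference of any two strands has only simple zeros, and the strands are permuted by the operator
\[
(Ty)(t)=\sigma\,y(t+1).
\]
An orbit of $T$ of size $p$ is a component of the pattern homotopic to $\gamma^p$. The multiset of orbit sizes is the \emph{type} of the pattern.

\begin{definition}
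Let $\Gamma$ be a finite set of distinct prime geodesics, with a pattern $P_\gamma$ on each $\gamma\in\Gamma$. The corresponding \emph{cable} is the transverse system $\bigcup_\gamma\exp(\varepsilon P_\gamma)$, where $\varepsilon>0$ is small and acts by scaling the fibres.
\end{definition}

A cable has crossings of two kinds: those of the patterns, and, near each crossing of $\Gamma$, one for each pair of strands following the two branches. By Lemma~\ref{lem:path}, its equivalence class does not depend on $\varepsilon$, and it does not change when the patterns move along paths of patterns.

\begin{proposition}\label{prop:cable}
Every taut system $C$ with essential components is equivalent to a cable.
\end{proposition}

\begin{proof}
We first move $C$ close to a union of geodesics. Take systems $C_n$ equivalent to $C$ whose total lengths tend to the infimum over the equivalence class. Parametrise their components $c_{n,j}$ by $\R/\Z$ at constant speed. After passing to a subsequence, each $c_{n,j}$ converges uniformly to a curve $c_j$, and its length converges to a number $L_j>0$. Choose $r>0$ so that balls of radius at most $2r$ are embedded convex discs. We claim that
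\[
\operatorname{dist}\bigl(c_j(s),c_j(t)\bigr)=L_j(t-s)\qquad\text{whenever } 0<L_j(t-s)<r .
\]

If not, there is $\delta>0$ such that, for large $n$, the arc $c_{n,j}[s,t]$ is shorter than $r$ and its length exceeds the distance between its ends by at least $\delta$. Choose a round disc $D$ centred at $c_{n,j}(s)$, with radius between $r$ and $2r$ and with boundary in general position. Replace every arc of $C_n\cap D$ by the geodesic chord with the same ends, round the corners and perturb slightly. By Remark~\ref{rem:disc} and Theorem~\ref{thm:ringel} the result is equivalent to $C$. It is shorter than $C_n$ by at least $\delta/2$, which is impossible for large $n$. This proves the claim, so each $c_j$ is a closed geodesic.

Let $\Gamma$ be the set of prime geodesics covered by the $c_j$. Their union is a graph $X$, which we subdivide so that it has no loops or multiple edges. Let $U$ be a thin regular neighbourhood of $X$. Through the midpoint of each edge $e$ draw an orthogonal arc $\tau_e$ across $U$. These arcs cut $U$ into embedded discs $D_w$, one for each vertex $w$ of $X$. Replacing $C$ by $C_n$ for large $n$, we may assume that $C$ lies in $U$ and that its components are homotopic in $U$ to the $c_j$.

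Isotope $C$ within $U$ so that it is in general position with respect to the arcs $\tau_e$ and meets them as few times as possible. Each $C\cap D_w$ is a family of pseudochords. Suppose that one of them, $\alpha$, has both ends on the same $\tau_e$, and let $\beta\subset\tau_e$ be the segment between these ends. Any arc that crosses $\alpha$ does so exactly once, and therefore has an end in the interior of $\beta$. So pushing $\beta$ across $\alpha$ removes at least two intersections with $C$. The inverse isotopy applied to $C$ contradicts minimality.

It follows that each component of $C$ determines a closed walk in $X$ without backtracking. Such a walk is unique in its homotopy class, so it is the walk of the corresponding $c_j$. Thus every arc of $C\cap D_w$ follows a branch of $\Gamma$ through $w$.

For $\gamma\in\Gamma$, regard the arcs $\tau_e$ along $\gamma$ as fibres of $N_\gamma$. The arcs of $C$ match the points of $C$ on each such fibre with the points on the next. Join matched points by graphs of functions, so that two graphs cross once if their order is reversed and are disjoint otherwise. This defines a pattern $P_\gamma$. After an isotopy near the arcs $\tau_e$, the system $C$ and a small perturbation of the resulting cable meet each $D_w$ in families of pseudochords that join the same pairs of points. They are equivalent by Theorem~\ref{thm:ringel}.
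\end{proof}

\subsection{Using the heat equation}

Let $u$ be a non-zero smooth periodic function on $\R$. Write $\rho(u)$ for its number of zeros per unit length. Write $u^s$ for the periodic solution at time $s\geq0$ of the heat equation $\partial_su^s=\partial_t^2u^s$ with $u^0=u$. We say that a term $\operatorname{Re}(ze^{\ii\pi\omega t})$ with $\omega\geq0$ has \emph{frequency} $\omega$.

We need Sturm's theorem on zeros~\cite{Ang88}: the function $s\mapsto\rho(u^s)$ is non-increasing, and if $u^{s_0}$ has a multiple zero for some $s_0>0$, then $\rho(u^{s_1})>\rho(u^{s_2})$ whenever $s_1<s_0<s_2$. It has the following consequence, the first half of which is the classical Sturm--Hurwitz inequality.

\begin{lemma}\label{lem:sturm}
Suppose that $u$ has only simple zeros, and let $\omega$ be the least frequency occurring in its Fourier series. Then $\rho(u)\geq\omega$. If equality holds, then $u^s$ has only simple zeros for every $s\geq0$.
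\end{lemma}

\begin{proof}
As $s\to\infty$, the function $e^{\pi^2\omega^2s}u^s$ converges in $C^1$ to the term of $u$ of frequency $\omega$. This is a non-zero sinusoid, or a non-zero constant if $\omega=0$. So $\rho(u^s)=\omega$ for large $s$, and both assertions follow from Sturm's theorem.
\end{proof}

Call a pattern \emph{extremal} if it has the least number of crossings among patterns of its type.

\begin{proposition}\label{prop:patterns}
Let $\gamma$ be one-sided, and fix a type in which every part is odd or equal to $2$. Then any two extremal patterns of this type are joined by a path of patterns. In an extremal pattern:
\begin{enumerate}
\item a component $\gamma^2$ has no crossings;
\item a component $\gamma^p$ with $p$ odd crosses itself $(p-1)/2$ times;
\item two components $\gamma^p$ and $\gamma^q$ with $p,q$ odd cross each other $\min(p,q)$ times.
\end{enumerate}
These numbers are lower bounds in every pattern of the given type. Moreover, there is an extremal pattern in which the strands of all the components $\gamma^2$ are constant.
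\end{proposition}

\begin{proof}
Fix a permutation $\theta$ of $\{1,\dots,n\}$ with the given cycle type. Let $V$ be the vector space of tuples $(y_1,\dots,y_n)$ of smooth functions with $Ty_j=y_{\theta(j)}$. Every pattern of the given type becomes an element of $V$ once its strands are suitably numbered. All the functions involved have a common period.

If $j$ lies in a cycle of odd length $p$, then $y_j(t+p)=-y_j(t)$. So the frequencies of $y_j$ are odd multiples of $1/p$, and we put $\omega_j=1/p$. If $j$ lies in a cycle of length $2$, we put $\omega_j=0$. Write $\operatorname{Re}(z_je^{\ii\pi\omega_jt})$ for the term of $y_j$ of frequency $\omega_j$, with $z_j$ real when $\omega_j=0$.

Every frequency of $y_j-y_{j'}$ is at least $\omega_{jj'}=\min(\omega_j,\omega_{j'})$. So by Lemma~\ref{lem:sturm}, every pattern satisfies
\begin{equation}\label{eq:bound}
\rho(y_j-y_{j'})\geq\omega_{jj'}\qquad(j\neq j').
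\end{equation}
Let $V^\circ\subset V$ be the set of tuples for which the frequency $\omega_{jj'}$ does occur in $y_j-y_{j'}$ for all $j\neq j'$. Explicitly, the conditions are
\begin{equation}\label{eq:open}
z_j\neq z_{j'}\ \text{ if }\omega_j=\omega_{j'},\qquad\qquad z_j\neq0\ \text{ if }\omega_j<\omega_{j'} .
\end{equation}

On a cycle of odd length $p$ we have $z_{\theta(j)}=\zeta z_j$, where
\[
\zeta=-e^{\ii\pi/p}=\exp\Bigl(\frac{2\pi\ii}{p}\cdot\frac{p+1}{2}\Bigr)
\]
is a primitive $p$-th root of unity. On a cycle of length $2$ we have $z_{\theta(j)}=-z_j$. Recording one coefficient for each cycle gives a linear surjection $V\to\mathbb C^r\times\R^{r'}$, where $r$ is the number of odd cycles and $r'$ is the number of cycles of length $2$. Since $\zeta$ is primitive, the conditions~\eqref{eq:open} remove finitely many complex hyperplanes from $\mathbb C^r$, and this leaves a non-empty connected set. On $\R^{r'}$ they say that the coordinates have distinct non-zero absolute values.

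Let $V^+\subset V^\circ$ be the part where the real coordinates are positive and increasing. Then $V^+$ is non-empty, and any two of its points are joined by a piecewise linear path in $V^+$. Every element of $V^\circ$ can be brought into $V^+$ by renumbering its strands.

The heat flow commutes with $T$, so it acts on $V$. Along a piecewise linear path in $V^+$, the functions
\[
e^{\pi^2\omega_{jj'}^2s}\,(y_j^s-y_{j'}^s)
\]
converge in $C^1$, uniformly along the path, to non-zero sinusoids or constants of frequency $\omega_{jj'}$. Hence for large $s$ the flow turns the whole path into a path of patterns with equality in~\eqref{eq:bound} for all $j\neq j'$.

The number of crossings of a pattern is $\sum_{j<j'}\rho(y_j-y_{j'})$. So the extremal patterns are exactly those with equality throughout~\eqref{eq:bound}. The counts (1)--(3) follow, because $\binom p2/p=(p-1)/2$ and $pq\min(1/p,1/q)=\min(p,q)$. Flowing a tuple of $V^+$ whose strands in cycles of length $2$ are constant gives the last assertion.

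Finally, let $P$ and $Q$ be extremal. By Lemma~\ref{lem:sturm} they lie in $V^\circ$, so we may number their strands to put them in $V^+$. By the same lemma, $P^s$ and $Q^s$ are patterns for every $s\geq0$. Join $P$ to $Q$ by a piecewise linear path in $V^+$ and flow it for a long time $s$. This gives a path of patterns from $P^s$ to $Q^s$, and together with the flow lines of $P$ and $Q$ it joins $P$ to $Q$.
\end{proof}

\begin{remark}\label{rem:annulus}
If $\gamma$ is two-sided and all parts of the type equal $1$, then the extremal patterns are those with disjoint strands. Numbered in increasing order, they form a convex set, which contains patterns with constant strands.
\end{remark}

\subsection{Connecting taut systems}

On a flat surface geodesics are not unique in their homotopy classes, so we need coordinates. We take the Klein bottle to be
\[
K=\R^2/\bigl\langle(x,y)\mapsto(x+1,-y),\ (x,y)\mapsto(x,y+1)\bigr\rangle .
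\]
It has two one-sided prime geodesics, $a=\{y=0\}$ and $b=\{y=1/2\}$. Every one-sided curve is homotopic, up to orientation, to exactly one of $a^p,b^p$ with $p$ odd and positive.

We write $(m,n)$ for the class of the translation by $(2m,n)$. Changing the sign of $m$ or of $n$ gives the same unoriented class, so we may take $m,n\geq0$. These are all the two-sided classes, and $a^2\simeq b^2\simeq(1,0)$. The class $(m,n)$ is orientably primitive when $\gcd(m,n)=1$. In that case its prime geodesics form a parallel family, parametrised by a circle if $n\neq0$ and by the open interval $0<y<1/2$ if $n=0$.

A transverse system on $K$ is in \emph{standard form} if it consists of distinct two-sided prime geodesics together with thin cables on $a$ and $b$ whose patterns are extremal and have only odd parts.

\begin{theorem}\label{thm:triangle}
Two homotopic taut systems of orientably primitive curves on a closed surface are equivalent. On the Klein bottle, every taut system of orientably primitive curves is equivalent to one in standard form.
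\end{theorem}

\begin{proof}
The sphere has no orientably primitive curves. On the projective plane the systems are simple arrangements of the same number of pseudolines, and these are equivalent by Ringel's theorem~\cite{Rin56,Rin57}. So let $\chi(S)\leq0$.

By Proposition~\ref{prop:cable} we may assume that both systems are cables. Their patterns are extremal, since replacing a pattern by another of the same type is a homotopy and does not change the number of other crossings. As the components are orientably primitive, all parts equal $1$ on a two-sided geodesic, and all parts are odd or equal to $2$ on a one-sided geodesic.

If $S$ is hyperbolic, the homotopy classes of the components determine both the set $\Gamma$ and the types of the patterns. The two cables are then equivalent by Proposition~\ref{prop:patterns}, Remark~\ref{rem:annulus} and Lemma~\ref{lem:path}.

If $S$ is flat, the same results allow us to make the strands of all two-sided components constant. These components are then distinct prime geodesics, and on $K$ we have reached standard form. We can also make the remaining patterns on $a$ and $b$ agree for the two systems.

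For each two-sided class, each system now determines a finite subset of a circle or an open interval, and the two subsets have the same size. Move one subset to the other, keeping its points distinct. Throughout this motion the geodesics are distinct and prime, so they form a transverse system. If the cables on $a$ and $b$ are thin enough, they stay disjoint from the horizontal geodesics and transverse to the others. Lemma~\ref{lem:path} completes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\gamma$ be an essential separating simple curve on an orientable surface of genus at least $2$. Draw $\gamma^2$ with one crossing, next to $\gamma$ and disjoint from it. The two choices of side give homotopic taut systems that are not isotopic and admit no triangle moves.
\end{remark}

\section{Recovering a kernel from its spectrum}\label{sec:kernels}

We begin with intersection numbers. The next lemma and proposition are due to de Graaf and Schrijver~\cite{dGS95}. They follow quickly from Section~\ref{sec:triangle} and two facts about orientable surfaces:
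\begin{itemize}
\item In a flat or hyperbolic metric, $i(c,d)$ is the number of transverse crossings of geodesic representatives, counted with multiplicity~\cite{FHS82}.
\item Two systems of primitive curves that have the same intersection number with every curve are homotopic~\cite{Sch89}.
\end{itemize}
For non-orientable $S$, we write $\widehat C$ for the full preimage of $C$ in the orientation cover $\widehat S$.

\begin{lemma}\label{lem:formula}
Let $S$ be non-orientable with $\chi(S)\leq0$, and let $c,d$ be essential curves. Then
\[
i(c,d)=\tfrac12\,i(\widehat c,\widehat d\,)+\delta(c,d).
\]
Here $\delta(c,d)=\min(p,q)$ if $c$ and $d$ are homotopic, up to orientation, to positive odd powers $\gamma^p$ and $\gamma^q$ of the same one-sided prime geodesic, and $\delta(c,d)=0$ otherwise.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cable}, the pair $\{c,d\}$ has a taut representative that is a cable. The crossings between $c$ and $d$ near crossings of the underlying geodesics number $\frac12i(\widehat c,\widehat d\,)$. Any other crossings between them lie in a common pattern.

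If one of the curves is two-sided, the crossings in a common pattern can be removed: add a large constant to one of its strands and adjust the rest of the orbit using $T$. If both are one-sided, they lie in a common pattern exactly when they are powers of the same prime geodesic. Proposition~\ref{prop:patterns} then gives $\min(p,q)$.
\end{proof}

In particular, on every surface,
\begin{equation}\label{eq:power}
i(\gamma^j,d)=|j|\,i(\gamma,d)\qquad\text{for every two-sided curve $\gamma$ and every $j\in\Z$.}
\end{equation}

\begin{proposition}\label{prop:rigid}
Two systems $C,C'$ of orientably primitive curves with $i(C,\cdot)=i(C',\cdot)$ are homotopic.
\end{proposition}

\begin{proof}
This is clear on the projective plane and known on orientable surfaces, so we may use Lemma~\ref{lem:formula}. If $e$ is a curve in $\widehat S$ with image $d$, then $d$ is two-sided and $i(C,d)=i(\widehat C,e)$. So $i(C,\cdot)$ determines $i(\widehat C,\cdot)$.

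Let $\gamma$ be a one-sided prime geodesic, and let $\gamma^{p_1},\dots,\gamma^{p_r}$ be the components of $C$ that are odd powers of $\gamma$. By Lemma~\ref{lem:formula}, the function $i(C,\cdot)$ determines
\[
f(q)=\sum_j\min(p_j,q)
\]
for every odd $q>0$. Now $f(1)=r$, and $f(q+2)-f(q)$ is twice the number of $j$ with $p_j>q$. Hence $C$ and $C'$ have the same one-sided components, and we may discard these.

Each remaining component lifts to two primitive curves in $\widehat S$. By the orientable case, $\widehat C$ and $\widehat{C'}$ are homotopic. Projecting to $S$ shows that every class occurs equally often in $C$ and in $C'$.
\end{proof}

The following characterisation is also due to de Graaf and Schrijver~\cite{dGS95,dGS97b}.

\begin{proposition}\label{prop:tight}
A system is tight if and only if it is taut and its components are orientably primitive.
\end{proposition}

\begin{proof}
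Let $C$ be tight. If $C$ is not taut, then by Theorem~\ref{thm:monotone} it is equivalent to a system with a removable monogon or bigon. That system is tight as well, contradicting Lemma~\ref{lem:nu}(2). So $C$ is taut. A contractible component of a taut system is a trivial circle, so all components of $C$ are essential.

Suppose that a component $c$ is homotopic to $\gamma^n$, with $\gamma$ two-sided and $n\geq2$. The cover of $S$ corresponding to $\langle\gamma\rangle$ is an annulus, and $c$ lifts to a curve that winds $n$ times around it. This lift has a crossing. The oriented smoothing $E$ at the image of that crossing splits $c$ into $\gamma^j$ and $\gamma^{n-j}$ for some $j\in\Z$. By~\eqref{eq:power} and Lemma~\ref{lem:nu}(4),
\[
\nu_E\geq i(E,\cdot)\geq i(C,\cdot)=\nu_C ,
\]
which contradicts tightness.

Conversely, let $C$ be taut with orientably primitive components, and suppose that it is not tight. Perform smoothings that preserve $\nu$ and delete trivial circles for as long as possible. This gives a tight system $C'$ with $\nu_{C'}=\nu_C$ and $\crs(C')<\crs(C)$. By the first part, Lemma~\ref{lem:nu}(4) and Proposition~\ref{prop:rigid}, the system $C'$ is homotopic to $C$. This contradicts the tautness of $C$.
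\end{proof}

\begin{remark}\label{rem:filling}
If $C$ has essential components and $\nu_C$ is positive on essential curves, then $C$ is filling. Indeed, a face that is not a disc contains a simple curve that bounds no disc in that face. This curve misses $C$, so it bounds a disc in $S$. The disc would then contain a component of $C$.
\end{remark}

We can now answer Question~\ref{q:kernels}.

\begin{theorem}\label{thm:kernels}
Two cellular kernels on $S$ have the same spectrum if and only if they are $\Delta Y$-equivalent. Moreover, $G\mapsto M(G)$ induces a bijection between
\begin{enumerate}
\item $\Delta Y$-equivalence classes of cellular kernels, and
\item finite multisets $C$ of unoriented orientably primitive homotopy classes such that $i(C,d)$ is positive and even for every essential curve $d$.
\end{enumerate}
Under this bijection, $\mu_G=\frac12\,i(C,\cdot)$.
\end{theorem}

\begin{proof}
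Let $G$ be a cellular kernel. By Lemma~\ref{lem:minors} and Proposition~\ref{prop:tight}, the system $M(G)$ is taut and has orientably primitive components. By Lemma~\ref{lem:nu}(4), $i(M(G),\cdot)=2\mu_G$. So $M(G)$ gives a multiset as in (2). This multiset, and hence $\mu_G$, depends only on the $\Delta Y$-equivalence class of $G$.

Let $G'$ be another cellular kernel with $\mu_{G'}=\mu_G$. Then $M(G)$ and $M(G')$ are homotopic by Proposition~\ref{prop:rigid}, and therefore equivalent by Theorem~\ref{thm:triangle}. So $G$ and $G'$ are $\Delta Y$-equivalent. This proves the first assertion and injectivity.

For surjectivity, take a taut representative $C$ of a multiset in (2). It is even, and it is filling by Remark~\ref{rem:filling}, so it is the medial system of a cellular graph $G$. It is tight by Proposition~\ref{prop:tight}, so $G$ is a kernel.
\end{proof}

\section{Minor-minimal graphs on the Klein bottle}\label{sec:klein}

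Fix $k\geq1$. Call a system $C$ on $K$ \emph{wide} if $\nu_C(d)\geq2k$ for every essential curve $d$. Call it \emph{critical} if it is even and wide, has no trivial circles, and has no wide smoothing.

Critical systems are tight, and so they are filling by Proposition~\ref{prop:tight} and Remark~\ref{rem:filling}. By Lemma~\ref{lem:minors}, they are exactly the medial systems of the $k$-minimal graphs. By Lemma~\ref{lem:nu}, a system equivalent to a critical system is critical.

Up to homotopy and orientation, $K$ has four essential simple curves~\cite{Lic63}. They are $a$, $b$, the separating curve $h=(1,0)$, and $v=(0,1)$. Lemma~\ref{lem:formula} gives the following intersection numbers, for all $m,n\geq0$ and all odd $p>0$.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 & a & b & h & v\\ \hline
(m,n) & n & n & 2n & 2m\\
a^p & 1 & 0 & 0 & p\\
b^p & 0 & 1 & 0 & p
\end{array}
\end{equation}

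\begin{lemma}\label{lem:witness}
For any system $E$ on $K$, the minimum of $\nu_E$ over essential curves is attained at one of $a,b,h,v$. If $E$ is a smoothing of a critical system $C$, then
\begin{equation}\label{eq:witness}
i(E,d)<i(C,d)=2k\qquad\text{for some } d\in\{a,b,h,v\}.
\end{equation}
\end{lemma}

\begin{proof}
A self-crossing of an essential curve splits it into two loops, at least one of which is essential. Repeating this gives the first assertion.

For the second, note that $C$ is recovered from $E$ by pinching the two smoothed arcs together along a short arc $g$. Choose an essential curve $d$ that has the fewest crossings with $E$, then the fewest with $g$, and then the fewest with itself. As before, $d$ is simple. If $d$ crossed $g$ twice, we could cut it at two such points and close up the pieces along $g$. One of the resulting loops would be essential, with no more crossings with $E$ and fewer with $g$.

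So $d$ crosses $g$ at most once, and $\nu_C(d)\leq\nu_E(d)+2$. Since $E$ is even and not wide, $\nu_E(d)\leq2k-2$. Hence $i(C,d)=\nu_C(d)=2k$, while $i(E,d)\leq\nu_E(d)<2k$.
\end{proof}

For $0\leq\ell\leq k$, let $C_\ell$ be a taut system made of
\begin{itemize}
\item $\ell$ copies of $a$ and $\ell$ copies of $b$, and
\item $r=\gcd(k-\ell,2k-\ell)$ copies of the two-sided class $\frac1r(k-\ell,\,2k-\ell)$.
\end{itemize}

\begin{theorem}\label{thm:klein}
A cellular graph on the Klein bottle is $k$-minimal if and only if its medial system is equivalent to one of $C_0,\dots,C_k$. If $M(G)$ is equivalent to $C_\ell$, then $G$ has $2k^2+(k-1)\ell$ edges and $\mu_G(h)=2k-\ell$. In particular the $k+1$ classes are distinct, even up to homeomorphism.
\end{theorem}

\begin{proof}
Let $C$ be critical. By Proposition~\ref{prop:tight} and Theorem~\ref{thm:triangle}, we may assume that it is a small perturbation of a system in standard form. We determine its components in five steps. In each step, failure of the assertion produces a smoothing that violates~\eqref{eq:witness}.

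\smallskip
\emph{Step 1: every one-sided component is homotopic to $a$ or $b$.}
A component $a^p$ with $p\geq3$ crosses itself in its pattern. The oriented smoothing there splits it into two positive powers of $a$, one odd and one even. Since $a^{2m}\simeq(m,0)$, none of the four intersection numbers in~\eqref{eq:table} changes. The same applies to $b$.

\smallskip
\emph{Step 2: all two-sided components are homotopic.}
Suppose that two of them have distinct classes $(m,n)$ and $(m',n')$, with non-negative entries. Their lifts with directions $(2m,n)$ and $(2m',n')$ cross. The oriented smoothing at the image of this crossing joins them into a curve of class $(m+m',n+n')$. Again none of the four numbers changes.

\smallskip
So $C$ consists of $\ell$ copies of $a$, $\ell'$ copies of $b$, and parallel two-sided curves whose classes add up to some $(M,N)$. Its intersection numbers with $a,b,h,v$ are
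\[
N+\ell,\qquad N+\ell',\qquad 2N,\qquad 2M+\ell+\ell' .
\]
All four are even and at least $2k$. In particular $N\geq k$.

\smallskip
\emph{Step 3: $N\leq2k$.}
Otherwise only $d=v$ can satisfy~\eqref{eq:witness}. The intersection number of a curve with $v$ is the absolute value of its degree under the map $x\colon K\to\R/\Z$. Orient the components of $C$ so that their degrees are non-negative. As $C$ is filling, it has a crossing. The oriented smoothing $E$ at any crossing has the same total degree as $C$, so $i(E,v)\geq i(C,v)$.

\smallskip
\emph{Step 4: $\ell=\ell'=2k-N$.}
Suppose that $N+\ell\geq2k+2$. Then $\ell\geq2$ by Step 3. The oriented smoothing at a crossing between two copies of $a$ replaces them by $a^2$. This changes only the intersection number with $a$, which was not $2k$. The same applies to $\ell'$. It follows that $0\leq\ell\leq k$.

\smallskip
\emph{Step 5: $M=k-\ell$.}
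Otherwise $i(C,v)>2k$ and $M\geq1$. A two-sided component then has class $(m,n)$ with $m,n\geq1$. It has lifts of two different slopes, so it crosses itself. A self-crossing writes its class as $g_1g_2$, where $g_1$ and $g_2$ are glide reflections. The smoothing that does not disconnect the component gives the class $g_1g_2^{-1}=(g_1g_2)g_2^{-2}$. As $g_2^2$ is a horizontal translation, this class is $(m',n)$ for some $m'$. So only the intersection number with $v$ can change.

\smallskip
We have shown that $C$ is homotopic to $C_\ell$. By Theorem~\ref{thm:triangle} it is equivalent to $C_\ell$.

Next we count the crossings of $C_\ell$ in standard form, with $M=k-\ell$ and $N=2k-\ell$. The two-sided components lift to two parallel families in the torus $\widehat K$ that cross $2MN$ times, so they have $MN$ crossings in $K$. They cross each of the $2\ell$ one-sided components $N$ times. The two patterns have $\binom\ell2$ crossings each. Hence
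\begin{equation}\label{eq:count}
\crs(C_\ell)=(k-\ell)(2k-\ell)+2\ell(2k-\ell)+\ell(\ell-1)=2k^2+(k-1)\ell .
\end{equation}

It remains to see that every $C_\ell$ is critical. Its intersection numbers with $a,b,h,v$ are $2k$, $2k$, $4k-2\ell$ and $2k$. So it is wide by Lemma~\ref{lem:witness}, and it is even because $a$ and $b$ generate $H_1(K;\Z/2)$. Suppose that it has a wide smoothing. By taking wide smoothings and deleting trivial circles for as long as possible, we reach a critical system. This is equivalent to some $C_j$, with
\[
\nu_{C_j}\leq\nu_{C_\ell}\qquad\text{and}\qquad\crs(C_j)<\crs(C_\ell).
\]
Evaluating the first inequality at $h$ gives $j\geq\ell$. By~\eqref{eq:count} this contradicts the second.

Finally, $h$ is the only essential separating simple curve, so its unoriented class is preserved by every homeomorphism of $K$. Thus $\mu_G(h)=2k-\ell$ distinguishes the classes.
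\end{proof}

\section{Further directions}\label{sec:further}

Theorem~\ref{thm:kernels} describes the kernels with a given spectrum, but it does not say when one kernel is contained in another. On the Klein bottle the standard form makes this look approachable.

\begin{question}
Let $G$ and $H$ be cellular kernels on the Klein bottle with $\mu_H\leq\mu_G$. Must $G$ have a minor that is $\Delta Y$-equivalent to $H$?
\end{question}

The algorithm of~\cite{DFL25} finds a kernel by smoothing bigons in the universal cover. On a non-orientable surface such bigons can be unavoidable, since two strands in odd orbits of the same pattern cross infinitely often.

\begin{problem}
Given a cellular graph on a non-orientable surface, find in polynomial time a minor that is a kernel with the same spectrum.
\end{problem}

The proof of Theorem~\ref{thm:klein} uses the fact that the Klein bottle has only four essential simple curves, which fails in higher genus.

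\begin{problem}
Classify the $k$-minimal graphs on the connected sum of three projective planes, up to $\Delta Y$-equivalence and homeomorphism.
\end{problem}

\end{document}
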